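# Optimal Triplet Pairing and the Singlet–Triplet Crossing in a Stable Mixture of Fermi and Dipolar Bose Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study pairing in a three-dimensional two-component Fermi gas immersed in a dipolar condensate whose phonons are dressed by the fermions. A conformal map of the Fermi surface gives, in closed form, the supremum of the triplet coupling over all linearly stable dipolar strengths. It is approached at the stability boundary, where the singlet and triplet channels become degenerate for any contact repulsion. At weak Bose–Fermi coupling $\lambda$, the optimal critical temperature obeys $\ln(T_F/T_t)\simeq 2/(\pi\sqrt\lambda)$ instead of the usual $1/\lambda$ law. This exponent survives retardation and mass renormalization. We also obtain the exact repulsion at which the triplet overtakes the singlet in the static theory of this regime.

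---

Fermions placed in a Bose condensate attract one another by exchanging phonons [1]. Efremov and Viverit [2] proposed this attraction as a route to p-wave superfluidity, but an isotropic condensate directs little of it into odd-parity channels. Dipolar condensates do better, as was shown in two dimensions by Dutta and Lewenstein [3] and later in a roton-assisted scheme [4].

In three dimensions, Kain and Ling [5] found numerically that dipolar phonons keep the triplet coupling finite at long wavelengths. They optimized the critical temperature for dipolar strengths up to $\varepsilon_{dd}=0.9$ and located the singlet–triplet crossing in examples. Their later study of spin-polarized fermions [6] added the deformation of the Fermi surface. Both works use static, undressed phonons. For nondipolar mixtures, Wang [7] and Kinnunen, Wu and Bruun [8] have shown that retardation and self-energy effects can change the critical temperature considerably.

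In this Letter, we solve the optimization problem for the mixture of Ref. [5] analytically, with the phonons dressed and the stability of the mixture enforced. We obtain the exact optimum of the triplet coupling [Eq. (12)], a critical temperature with a parametrically smaller exponent [Eq. (15)], and the position of the singlet–triplet crossing [Eq. (19)].

Some of the qualitative physics has precedents. Soft forward scattering enhances several pairing channels together [9] and concentrates the gap in hot regions [10]. Pairing has been studied near critical points that soften only in special directions [11], and near the mechanical instability of a two-dimensional nondipolar mixture [12]. Brydon *et al.* [13] proved that phonons alone cannot favor the triplet over the singlet. What is new here is the exact solution for the dipolar kernel and the quantitative laws that follow from it.

Our system is a homogeneous, spin-balanced Fermi gas with mass $m_F$, Fermi energy $\epsilon_F=k_BT_F$ and density of states $N$ per spin. It is mixed with a condensate of density $n_B$, whose bosons have mass $m_B$ and dipoles along $z$. The contact couplings are $U_{BB}$, $U_{BF}$ and $U_{FF}\ge0$. The dipolar interaction is $2\varepsilon_{dd}U_{BB}P_2(n_z)$, where $\mathbf n$ is the direction of the momentum transfer $\mathbf q$. Momenta are measured in units of $k_F$.

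We treat the condensate in Bogoliubov theory and its coupling to the fermion density in the random-phase approximation [1,14]. The inverse density response of the condensate is then lowered by $2NU_{BF}^2L$, where $L(q,\nu)$ is the normalized zero-temperature Lindhard function at imaginary energy $i\nu$. The induced interaction is $-(U_{BF}^2/U_{BB})W_\nu$, with

$$
W_\nu^{-1}=1+2\varepsilon_{dd}P_2(n_z)+\delta^2q^2+\frac{\nu^2}{E_0^2q^2}-\lambda L(q,\nu), \tag{1}
$$

$$
\lambda=\frac{2NU_{BF}^2}{U_{BB}},\qquad \delta^2=\frac{\hbar^2k_F^2}{4m_Bn_BU_{BB}},\qquad E_0=\frac{m_F\epsilon_F}{m_B\delta}. \tag{2}
$$

The parameters $\lambda$ and $\delta$ are those of Ref. [5].

On the Fermi surface $\mathbf q=\mathbf k-\mathbf k'$ satisfies $q\le2$, and $L(q,0)=1-\sum_{j\ge1}(q/2)^{2j}/(4j^2-1)$. The static kernel $W\equiv W_0$ is therefore

$$
W=\frac1{r+bn_z^2+cq^2+h(q)}, \tag{3}
$$

$$
r=1-\varepsilon_{dd}-\lambda,\quad b=3\varepsilon_{dd},\quad c=\delta^2+\frac{\lambda}{12},\quad \frac{\lambda q^4}{240}\le h\le\frac{\lambda q^4}{96}. \tag{4}
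$$

Setting $\lambda=0$ in Eq. (4) gives the undressed kernel of Ref. [5]. For $h=0$, Eq. (3) has the form familiar from uniaxial ferroelectrics [15].

The mixture is linearly stable when $W^{-1}$ is positive at every wave vector. This means $-(1-\lambda)/2<\varepsilon_{dd}<1-\lambda$, and we call such mixtures stable. For $\varepsilon_{dd}>0$ the condition is $r>0$, and the modes that soften have $\mathbf q\perp\hat{\mathbf z}$. The operating point of Ref. [5], $\lambda\approx0.6$ and $\varepsilon_{dd}=0.9$, violates this condition within Bogoliubov theory.

As in Ref. [5], we take a spherical Fermi surface and keep $U_{FF}$ to first order. Let $\langle\cdots\rangle$ denote the average over the sphere in each momentum variable, and put $u=U_{FF}U_{BB}/U_{BF}^2$. The scaled singlet and triplet eigenvalues, $\omega_s$ and $\omega_t$, are the maxima of

$$
Q[\Delta]=\langle\Delta|W|\Delta\rangle-u\langle\Delta\rangle^2 \tag{5}
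$$

over real even and odd functions, respectively, with $\langle\Delta^2\rangle=1$. All partial waves and all azimuthal numbers are allowed. The BCS critical temperatures are $T_{s,t}\propto T_F\,e^{-1/g_{s,t}}$, where $g_{s,t}=\lambda\omega_{s,t}/2$.

We first diagonalize the kernel $1/D_b$, where $D_b=bn_z^2+cq^2$ and $b,c>0$. In the spirit of Fock's conformal treatment of the Coulomb problem [16], we map the sphere onto a cylinder with Mercator coordinates,

$$
\mathbf k=(s\cos\phi,\ s\sin\phi,\ \tanh x),\qquad s=\operatorname{sech}x .
$$

The area element is $s^2dx\,d\phi$. With $y=x-x'$, $\varphi=\phi-\phi'$ and $P=2(\cosh y-\cos\varphi)$, one has

$$
q^2=ss'P,\qquad q_z=ss'\sinh y,\qquad n_z^2=ss'\,\frac{\sinh^2y}{P}. \tag{6}
$$

Both terms of $D_b$ carry the same factor $ss'$. The substitution $f=s\Delta$, which is unitary, cancels this factor and turns $1/D_b$ into a convolution on the cylinder with kernel

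$$
A(y,\varphi)=\frac1{4\pi}\,\frac{P}{b\sinh^2y+cP^2}
=\frac{\kappa}{8\pi c}\,\mathrm{Re}\,\frac1{\cosh(y+i\alpha)+\cos\gamma}. \tag{7}
$$

Here $\kappa=\cos\alpha=\sqrt{4c/(b+4c)}$ with $0<\alpha<\pi/2$, and $\cos\gamma=-\kappa\cos\varphi$ with $\alpha\le\gamma\le\pi-\alpha$.

The function $1/(\cosh y+\cos\gamma)$ has Fourier transform $2\pi\sinh\gamma p/(\sin\gamma\sinh\pi p)$, and its nearest poles are at $\pm i(\pi-\gamma)$. For $\varphi\ne0$ the contour can thus be shifted by $\pm i\alpha$, which gives

$$
\int e^{ipy}A\,dy=\frac{\kappa}{4c}\,\frac{\cosh\alpha p\,\sinh\gamma p}{\sin\gamma\,\sinh\pi p}. \tag{8}
$$

Integration against $\cos m\varphi$ yields the entire spectrum. Since $A\ge0$, the operator norm is the value at $p=m=0$. In $\gamma=\pi/2+\arcsin(\kappa\cos\varphi)$, the second term cancels under $\varphi\to\pi-\varphi$, and we find

$$
\omega_0(b,c)=\frac{\kappa}{4\pi c}\int_0^{2\pi}\frac{\gamma\,d\varphi}{\sin\gamma}=\frac{K(\kappa)}{\sqrt{c\,(b+4c)}}, \tag{9}
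$$

where $K$ is the complete elliptic integral of the first kind with modulus $\kappa$.

We need two properties of the probability density $A/\omega_0$. Its marginal in $\varphi$ is $\gamma/(2\pi K\sin\gamma)$, which is at most $1/(\pi\sin\alpha)$. Expanding Eq. (8) in $p$ shows that its variance in $y$ at fixed $\varphi$ is $(\pi^2-\gamma^2)/3-\alpha^2$, which is at most $\sigma^2\equiv(\pi^2-4\alpha^2)/3$.

The solvable kernel bounds every stable mixture. Put $b_*=3(1-\lambda)$. The quantity $1+2\varepsilon_{dd}P_2(n_z)-\lambda$ is a positive quadratic form in $\mathbf n$ with trace $b_*$. It can be written as $b_*\sum_it_in_i^2$, with $t_i>0$ and $t_x+t_y+t_z=1$. Dropping $h$ and using the convexity of the reciprocal, we get $0<W\le\sum_it_i/(b_*n_i^2+cq^2)$. The three kernels on the right are rotations of $1/D_{b_*}$, so

$$
\omega_{s,t}\le\|W\|\le\omega_*\equiv\omega_0(b_*,c). \tag{10}
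$$

To see that this bound is sharp, take $\varepsilon_{dd}>0$ and the trial function $f=\cos[\pi(x-2\ell)/2\ell]$ on $\ell<x<3\ell$, with $f=0$ elsewhere. Because $b\le b_*$,

$$
W\ge\frac1{D_{b_*}}\left[1-\frac{h}{cq^2}-\frac{r}{r+cq^2}\right].
$$

We estimate the normalized expectation value of each term in turn.

For the first term, $\int f(x)f(x+y)dx\ge(1-\pi^2y^2/8\ell^2)\int f^2dx$. It therefore contributes at least $\omega_*(1-\pi^2\sigma^2/8\ell^2)$.

For the second, $q\le4e^{-\ell}$ on the support, so $h/cq^2\le q^2/8\le2e^{-2\ell}$.

For the third, $q^2\ge e^{-6\ell}(2-2\cos\varphi)$ on the support. Hence $r/(r+cq^2)\le\rho^2/(\rho^2+2-2\cos\varphi)$, where $\rho=e^{3\ell}\sqrt{r/c}$. The integral of this bound over $\varphi$ is at most $\pi\rho$, so the term costs at most $\omega_*\rho/\sin\alpha$.

Now form $[\Delta(\mathbf k)\pm\Delta(-\mathbf k)]/\sqrt2$ from the normalized $\Delta\propto f/s$. The support of $\Delta$ covers less than a fraction $e^{-2\ell}$ of the sphere, so $\langle\Delta\rangle^2\le e^{-2\ell}$. Between the two supports, $|n_z|\ge\tanh\ell$ and $W\le\coth^2\ell/b$. For every $\ell>0$ we conclude that

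$$
\omega_{s,t}\ge\omega_*\left[1-\frac{\pi^2\sigma^2}{8\ell^2}-2e^{-2\ell}-\frac{e^{3\ell}}{\sin\alpha}\sqrt{\frac rc}\,\right]-e^{-2\ell}\left[2u+\frac{\coth^2\ell}{b}\right]. \tag{11}
$$

With $\ell=\frac1{10}\ln(c/r)$, every correction vanishes as $r\to0$. Equations (10) and (11) thus establish our first result. For all $0<\lambda<1$, $\delta\ge0$ and $u\ge0$,

$$
\sup_{\text{stable }\varepsilon_{dd}}\omega_t=\lim_{r\to0^+}\omega_t=\lim_{r\to0^+}\omega_s=\omega_0\!\left(3-3\lambda,\ \delta^2+\frac{\lambda}{12}\right). \tag{12}
$$

The formula is exact for the full Lindhard function, because the trial state moves toward the poles, where $h$ drops out. It also shows that the two channels become degenerate at the stability boundary without any tuning of $U_{FF}$.

The same proof applies to the undressed kernel with $\delta>0$ and gives $\sup\omega_t=\omega_0(3,\delta^2)$. At the value $\delta=0.25$ used in Ref. [5], this is $3.56$. The temperature of 15 nK quoted there corresponds to $\omega_t\approx1.0$, or $g_t\approx0.3$.

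Since $\omega_0$ decreases with $c$, the coupling $g_*=\lambda\omega_*/2$ is largest as $\delta\to0$. The optimum over all stable mixtures at a given $\lambda$ is therefore

$$
\sup g_t=3\kappa K(\kappa)=\frac\pi2\sqrt\lambda\,[1+O(\lambda)],\qquad \kappa^2=\frac{\lambda}{9-8\lambda}. \tag{13}
$$

For example, $g_*=0.35$ at $\lambda=0.2$ and $\delta=0.25$, and $g_*=0.32$ at $\lambda=0.04$ and $\delta\to0$. Stable mixtures can thus match the static coupling of Ref. [5] at a third, or even a fifteenth, of its $\lambda$.

At weak coupling, the optimum is reached throughout the regime

$$
\lambda\to0,\qquad \delta^2=o(\lambda),\qquad \lambda^M\le r=o(\lambda), \tag{14}
$$

where $M>1$ is any fixed number. There $r/c\to0$, $\alpha\to\pi/2$ and $b\to3$, so Eq. (11) gives $\omega_{s,t}=[1+o(1)]\,\pi/\sqrt\lambda$. This is our second result:

$$
\ln\frac{T_F}{T_t}=\frac{2}{\pi\sqrt\lambda}\,[1+o(1)]. \tag{15}
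$$

The triplet coupling is now of first order in $|U_{BF}|$. At any fixed $0\le\varepsilon_{dd}<1$ it is at most of second order, because $W\le1/r$. For spin-polarized fermions one has $\lambda=NU_{BF}^2/U_{BB}$ and $g_t=\lambda\omega_t$, and the exponent becomes $1/(\pi\sqrt\lambda)$.

The square-root law does not require $r\ll\lambda$. Let $r/\lambda>0$ and $\delta^2/\lambda$ stay fixed as $\lambda\to0$, and put $c_1=\delta^2+\lambda/8$. Equation (4) gives $W\ge q^2/[3q_z^2+q^2(r+c_1q^2)]$. Take a fixed, continuous, odd function $\Delta(k_z)$ that vanishes near the equator and is nonnegative in the north. Pairs in opposite hemispheres contribute $O(1)$ to $Q$. Within a hemisphere, we rescale $q_z$ by $\sqrt\lambda$ and apply Fatou's lemma. The Lorentzian integral over $q_z$ leaves, at polar angle $\theta$, the weight

$$
\frac1{4\sqrt3}\int_0^{2\pi}\frac{q\,d\varphi}{\sqrt{r+c_1q^2}},\qquad q=2\sin\theta\,\sin\frac\varphi2 .
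$$

Evaluating this integral and then moving the support toward $\theta=\pi/2$, we obtain

$$
g_t\ge[1-o(1)]\,\frac{\lambda}{2\sqrt{3c_1}}\,\arctan\!\left(2\sqrt{c_1/r}\right). \tag{16}
$$

Even when $\lambda$ is only half its critical value ($r=\lambda$), this gives $g_t\ge0.5\sqrt\lambda$ for small enough $\lambda$ and $\delta^2/\lambda$.

A linearly stable mixture may still be metastable against phase separation. The dipolar interaction is at least $-\varepsilon_{dd}U_{BB}$. Any density modulation therefore costs at least as much mean-field energy as in a nondipolar mixture with boson repulsion $(1-\varepsilon_{dd})U_{BB}$. For $r>0$ and $U_{BF}>0$, that mixture remains uniform if $n_BU_{BF}/\epsilon_F$ is small enough [17]. This ratio equals $m_FU_{BF}/(2m_BU_{BB}\delta^2)$. At given couplings and $\delta>0$, the uniform phase is thus the equilibrium phase for sufficiently heavy bosons. With lighter bosons it may be only metastable.

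Heavy bosons and soft phonons both make retardation important. We therefore rederive Eq. (15) in the Fermi-surface form of Eliashberg theory, using the full interaction (1). We assume regime (14) and allow any mass ratio with $m_F/m_B\ge\lambda^M$. The Matsubara energies are $\nu_n=(2n+1)\pi k_BT$, cut off at $\epsilon_F$. Then $T_t$ is the highest temperature at which

$$
\Lambda=\sup_{F}\ \frac{\lambda\pi k_BT}{2}\,\frac{\sum_{n,n'}\langle F_n|W_{\nu_n-\nu_{n'}}|F_{n'}\rangle}{\sum_n|\nu_n|\,\langle Z_nF_n^2\rangle} \tag{17}
$$

reaches one. The functions $F_n$ are odd in $\mathbf k$, and for $n\ge0$ the mass renormalization is

$$
Z_n(\mathbf k)=Z_{-n-1}(\mathbf k)=1+\frac{\lambda}{2(2n+1)}\sum_{|j|\le n}\big\langle W_{2\pi jk_BT}(\mathbf k,\cdot)\big\rangle .
$$

At real energy $E>0$, the Lindhard function satisfies $0\le\mathrm{Im}\,L\le\pi E/(4q\epsilon_F)$. Its spectral representation then gives

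$$
0\le L(q,0)-L(q,\nu)\le\frac{\pi|\nu|}{4q\epsilon_F}. \tag{18}
$$

It follows that $0<W_\nu\le W$ and $Z_n\ge1$. Define $S(E)=\pi k_BT\sum_{|\nu_n|<E}|\nu_n|^{-1}$, which equals $\ln(E/k_BT)+O(1)$. Equation (10) and the Cauchy–Schwarz inequality give $\Lambda\le g_*S(\epsilon_F)$. Every stable mixture therefore has $\ln(T_F/T_t)\ge1/g_*-O(1)$.

For the opposite inequality, let $\Delta$ be the odd trial function of Eq. (11), with $\ell$ fixed. Choose $F_n=\Delta/|\nu_n|$ for $|\nu_n|<E_1=\lambda^{2M+2}\epsilon_F$, and $F_n=0$ otherwise. Equation (7) and $s'\le1$ imply $\langle W(\mathbf k,\cdot)\rangle\le\omega_0(b,c)/s$. Hence $Z_n=1+O(\sqrt\lambda)$ on the support of $\Delta$.

For $q>\lambda$ and $|\nu|\le2E_1$, Eqs. (1) and (18) give $W_\nu^{-1}-W^{-1}=O(\lambda^{2M+2})$, which is less than $r$. Pairs with $q<\lambda$ have $|\varphi|=O(\lambda)$ and carry a fraction $O(\lambda)$ of the weight of $A$. The estimate (11) therefore holds for each $\langle\Delta|W_\nu|\Delta\rangle$, with $r$ doubled and a further relative error $O(\lambda)$. Consequently

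$$
\Lambda\ge g_*\,[1-2e^{-2\ell}-o(1)]\,S(E_1).
$$

Lowering the cutoff costs only $\ln(\epsilon_F/E_1)=O(\ln\lambda^{-1})$, which is negligible beside $\lambda^{-1/2}$. Taking $\lambda\to0$ and then $\ell\to\infty$ recovers Eq. (15), with the same coefficient.

We turn finally to the competition between the channels, which we treat in the static theory (5). In regime (14) the two eigenvalues agree to leading order, so their ordering needs a finer argument. Our third result is that, for fixed $u$ and sufficiently small $\lambda$, the singlet wins if $u<1/3$ and the triplet wins if $u>1/3$. The crossing therefore tends to

$$
U_{FF}=\frac{U_{BF}^2}{3U_{BB}},\qquad\text{or}\qquad k_Fa_{FF}=\frac{\pi\lambda}{12}, \tag{19}
$$

where $a_{FF}$ is the fermion scattering length. The reason is that the gap concentrates at the two poles, and Eq. (19) marks the point where the net interaction between the poles changes sign.

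To prove this, let $\Delta$ be an eigenfunction for the largest eigenvalue $\omega$ of the bounded kernel $W-u$. We may take it real, of definite parity, and of the form $G(k_z)\cos m\phi$. We now normalize it by $\langle|\Delta|\rangle=1$. The eigenvalue equation gives

$$
\omega|\Delta(\mathbf k)|\le\langle W(\mathbf k,\cdot)|\Delta|\rangle+u\le1/r+u. \tag{20}
$$

Fix $0<z_0<z_1<1$. Constants below may depend on $z_0$, $z_1$, $u$ and $M$, but not on $\lambda$.

We first show that $\Delta$ is small away from the poles. On the cylinder, each row of the kernel $1/D_b$ integrates to $\omega_0(b,c)=[1+o(1)]\omega$. For $|k_z|<z_1$, consider the patch $|y|<\sqrt\lambda$, $\pi/2<\varphi<3\pi/2$. On it, $q$ is bounded away from zero, and both $D_b$ and $h$ lie between positive multiples of $\lambda$. Thus $1/D_b-W\ge h/[D_b(D_b+h)]$ is at least a positive multiple of $1/\lambda$. The patch has area $2\pi\sqrt\lambda$, so it removes a fixed fraction of the row integral. By the Schur test, $W$ restricted to the band $|k_z|<z_1$ has norm at most $\vartheta\omega$, for a constant $\vartheta<1$.

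Let $N_j$, for $0\le j\le J$, be the $L^2$ norm of $\Delta$ on the band $|k_z|<z_0+j(z_1-z_0)/J$. If $\mathbf k$ is in band $j$ and $\mathbf k'$ is outside band $j+1$, then $W\le4/(bq_z^2)=O(J^2)$. Equation (20) therefore yields

$$
N_j\le\vartheta N_{j+1}+\frac{CJ^2}{\omega},\qquad N_J\le\frac{1/r+u}{\omega}.
$$

Iterating, with $J$ a large enough multiple of $\ln\lambda^{-1}$, we find

$$
N_0=O(\sqrt\lambda\,\ln^2\lambda). \tag{21}
$$

Each of the two caps $|k_z|>z_0$ thus carries a share $1/2-o(1)$ of $\langle|\Delta|\rangle$.

Next we determine the sign of $W-u$ on the caps. A chord within one cap has $n_z^2\le1-z_0^2$, and a chord joining the caps has $n_z^2\ge z_0^2$. Moreover, $W^{-1}=3n_z^2+o(1)$ uniformly. Let $\tau=\operatorname{sgn}(1/3-u)$. For $z_0$ close enough to one, there is a constant $\eta>0$ such that

$$
W-u\ge\eta\ \ \text{within a cap},\qquad \tau(W-u)\ge\eta\ \ \text{between the caps}.
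$$

Define $\tilde\Delta$ to be $|\Delta|$ in the northern hemisphere and $\tau|\Delta|$ in the southern one. It has the same norm as $\Delta$, so $Q[\tilde\Delta]-Q[\Delta]\le0$. Call a pair of points in the caps *frustrated* if $(W-u)\Delta\Delta'<0$, where $\Delta'=\Delta(\mathbf k')$. Each frustrated pair adds at least $2\eta|\Delta\Delta'|$ to $Q[\tilde\Delta]-Q[\Delta]$, and the other pairs in the caps add zero.

Pairs with a point in the band $|k_z|<z_0$ subtract at most $o(1)$, as we check term by term. Their contact term is $O(N_0)$. Their $W$ term is nonnegative when both points lie in one hemisphere. When the points lie in opposite hemispheres and one is in a cap, $W\le4/(bz_0^2)$ and the term is $O(N_0)$. When both lie in the band, its magnitude is at most $2\omega_*N_0^2=O(\sqrt\lambda\ln^4\lambda)$. The frustrated pairs must therefore have total weight $o(1)$, measured with $|\Delta\Delta'|$.

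Suppose that $\Delta$ had parity $-\tau$. For $\mathbf k$ and $\mathbf k'$ in the northern cap with $\Delta\Delta'\ne0$, exactly one of $(\mathbf k,\mathbf k')$ and $(\mathbf k,-\mathbf k')$ would be frustrated. The frustrated weight would then be at least $1/4-o(1)$, a contradiction. Similarly, $m\ne0$ would frustrate half of the weight within each cap. Every leading eigenfunction thus has parity $\tau$ and $m=0$. This proves Eq. (19) and shows that the winning triplet is a polar state, with opposite signs at the two poles.

These results are exact within the stated theories, which omit vertex corrections and the deformation of the Fermi surface. The numerical examples at moderate $\lambda$ compare static couplings only. Equation (15) fixes the exponent but not the prefactor, so we quote no absolute temperature. Quantum fluctuations stiffen the condensate [18] and may stabilize mixtures, such as that of Ref. [5], that are unstable in Bogoliubov theory. In the local-density approximation they only replace $U_{BB}$ by the isotropic part of $\partial\mu_B/\partial n_B$, where $\mu_B$ is the boson chemical potential, and our formulas carry over with that replacement.

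In summary, the pairing kernel of a Fermi–dipolar Bose mixture is controlled by a convolution on the Mercator cylinder, and its optimal triplet eigenvalue is a complete elliptic integral. Near the stability boundary, the exponent of the triplet critical temperature falls from order $1/\lambda$ to $2/(\pi\sqrt\lambda)$, in both BCS and Eliashberg theory. No stable choice of dipolar strength or healing length improves this coefficient. In the static theory, any fixed contact repulsion above one third of $U_{BF}^2/U_{BB}$ makes the polar triplet the leading instability in this regime.

---

[1] M. J. Bijlsma, B. A. Heringa, and H. T. C. Stoof, Phys. Rev. A **61**, 053601 (2000).

[2] D. V. Efremov and L. Viverit, Phys. Rev. B **65**, 134519 (2002).

[3] O. Dutta and M. Lewenstein, Phys. Rev. A **81**, 063608 (2010).

[4] B. Kain and H. Y. Ling, arXiv:1309.1139 (2013).

[5] B. Kain and H. Y. Ling, arXiv:1104.4759 (2011).

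[6] B. Kain and H. Y. Ling, arXiv:1112.4222 (2011).

[7] D.-W. Wang, Phys. Rev. Lett. **96**, 140404 (2006).

[8] J. J. Kinnunen, Z. Wu, and G. M. Bruun, Phys. Rev. Lett. **121**, 253402 (2018).

[9] S. Lederer, Y. Schattner, E. Berg, and S. A. Kivelson, Phys. Rev. Lett. **114**, 097001 (2015).

[10] A. Klein and A. V. Chubukov, Phys. Rev. B **98**, 220501(R) (2018).

[11] D. Labat and I. Paul, Phys. Rev. B **96**, 195146 (2017).

[12] V. Mishra, arXiv:2610.03094 (2026).

[13] P. M. R. Brydon, S. Das Sarma, H.-Y. Hui, and J. D. Sau, Phys. Rev. B **90**, 184512 (2014).

[14] S. K. Yip, Phys. Rev. A **64**, 023609 (2001).

[15] A. I. Larkin and D. E. Khmel'nitskii, Sov. Phys. JETP **29**, 1123 (1969).

[16] V. Fock, Z. Phys. **98**, 145 (1935).

[17] L. Viverit, C. J. Pethick, and H. Smith, Phys. Rev. A **61**, 053605 (2000).

[18] A. R. P. Lima and A. Pelster, Phys. Rev. A **84**, 041604(R) (2011).
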